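# Base change and the reduction of points in the group of components of a jacobian

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $K$ is a complete discretely valued field with ring of integers $\mathcal O_K$, uniformizer $t$, and algebraically closed residue field $k$ of characteristic $p\ge 0$. Curves over $K$ are smooth, proper and geometrically connected. Fix a curve $X/K$ with jacobian $A$. Write $\Phi_K$ for the group of components of the Néron model of $A$, and $\pi:A(K)\to\Phi_K$ for the reduction map.

Let $L/K$ be the smallest extension over which $A$ is semistable. The kernel $\Psi_{K,L}$ of $\Phi_K\to\Phi_L$ is also the kernel of $\Phi_K\to\Phi_F$ for every finite separable $F\supseteq L$. For a prime $\ell\ne p$, its $\ell$-part is one step of a functorial filtration of $\Phi_{K,\ell}$ due to Lorenzini [Lor1], whose smallest step is denoted $\Theta^{[3]}_{K,\ell}$.

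In [Lor2], Lorenzini asked how to decide from a regular model whether $\pi(P-Q)$ lies in these subgroups, for $P,Q\in X(K)$. His main theorem (6.5 in the arXiv version, whose numbering we follow) gives, for $\ell\neq p$, a sufficient condition for the $\ell$-part of $\pi(P-Q)$ to lie in $\Psi_{K,L}$, together with its order. He stated two converses as Conjectures 7.1 and 7.2.

We compute here the whole subgroup $\Psi_{K,L}$, including its $p$-part, and the order of every element modulo it. It follows that Lorenzini's theorem holds for $\ell=p$, that Conjecture 7.1 is true, and that Conjecture 7.2 is false. We also compute $\Theta^{[3]}_{K,\ell}$. The $p$-part of $\Psi_{K,L}$ is not determined by the dual graph, and we find exactly which subgroups occur for a given graph.

The answers use the pairing on $\Phi_K$ of [Lor2, §3]. It is compared with Grothendieck's pairing in [BL], and its behaviour under base change is studied in [Lor3]. For component groups and tame base change in general, see [HN]. The fields of constants in section 3 are a known invariant of points of Berkovich curves; see [FT]. Section 7 uses formal patching, in the spirit of [HS], to obtain a wild counterpart of the existence theorem of Winters [Win].

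# 1 The main results

Let $\mathcal X/\mathcal O_K$ be a regular model of $X$, with $\mathcal X_k=\sum r_CC$. We assume $\gcd(r_C)=1$, which is automatic if $X(K)\ne\emptyset$. We write $(C,r)$ for a component of multiplicity $r$. Let $M$ be the intersection matrix and $R$ the vector of multiplicities. In the dual graph $G$, distinct components $C,C'$ are joined by $(C\cdot C')$ edges. The triple $(G,M,R)$ is an *arithmetical graph*: $G$ is connected, the multiplicities are coprime, and $MR=0$.

By Raynaud's theorem [BLR, 9.6], $\Phi_K=\mathrm{Ker}({}^tR)/\mathrm{Im}(M)$. If $\mathcal L$ is a line bundle on $\mathcal X$ of generic degree zero, then $\pi(\mathcal L|_X)$ is the class of $(\deg\mathcal L|_C)_C$. For distinct $(C,r)$ and $(C',r')$, let $E(C,C')\in\Phi_K$ be the class of the vector with entries $r'/\gcd(r,r')$ at $C$, $-r/\gcd(r,r')$ at $C'$, and $0$ elsewhere. If $P,Q\in X(K)$ reduce to distinct components $C_P,C_Q$, then $\pi(P-Q)=E(C_P,C_Q)$. The pairing $\langle\ ,\ \rangle:\Phi_K\times\Phi_K\to\mathbb Q/\mathbb Z$ is recalled in 2.1.

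**1.1** A *crossing* is a point $e$ of $\mathcal X_k$ lying on exactly two components $(C,r)$ and $(C',r')$, which meet transversally there. Put
$$w_e:=\gcd(r,r'),\qquad \epsilon_e:=E(C,C').$$
The sign of $\epsilon_e$ will not matter. In 3.1 we attach to the completed local ring at $e$ a *splitting degree* $n_e$. It divides $w_e$, and
$$q_e:=w_e/n_e\quad\text{is a power of }p\quad(q_e=1\text{ if }p=0).$$
We say that $\mathcal X$ has *normal crossings* if all components are smooth and meet only at crossings.

**1.2** Following [Lor2], a pair $(C,C')$ is *weakly connected* if it is joined by a path $\mathcal P$ each of whose edges disconnects $G$. These edges are necessarily crossings. The pair is *$\ell$-breakable* if moreover $\ell\nmid w_e$ for all $e$ on $\mathcal P$.

Let $C=C_0,\dots,C_\nu=C'$ be the vertices of $\mathcal P$, with multiplicities $r_i$. Delete the edges of $\mathcal P$ from $G$. Let $\mathcal G_i$ be the resulting connected component containing $C_i$, and $m_i$ the gcd of its multiplicities. Let $\lambda(C,C')$ be the $\ell$-part of $\mathrm{lcm}_i(r_i/m_i)$.

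**Theorem 4.4.** *Let $\mathcal X$ be any regular model, and let $(C_P,C_Q)$ be weakly connected. The order of $\pi(P-Q)$ in $\Phi_K/\Psi_{K,L}$ is $\mathrm{lcm}(n_e: e\text{ on }\mathcal P)$. In particular:*

- *For every prime $\ell$, including $p$, if the pair is $\ell$-breakable, then the $\ell$-part of $\pi(P-Q)$ lies in $\Psi_{K,L}$ and has order $\lambda(C_P,C_Q)$.*
- *If $\ell\ne p$ and the pair is not $\ell$-breakable, then this $\ell$-part does not lie in $\Psi_{K,L}$.*

Arbitrary pairs of points are treated in 6.1, as a special case of the next result.

**Theorem 4.3/5.2.** *Let $\mathcal X$ have normal crossings, and let $\tau\in\Phi_K$.*

- *$\tau\in\Psi_{K,L}$ if and only if $q_e\langle\tau,\epsilon_e\rangle=0$ for every edge $e$.*
- *Let $\tau$ have $\ell$-power order, with $\ell\ne p$. Then $\tau\in\Theta^{[3]}_{K,\ell}$ if and only if $\langle\tau,E(C,C')\rangle=0$ for all $C\ne C'$ at distance at most two in $G$.*

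The integers $q_e$ satisfy no constraint beyond those of 1.1.

**Theorem 7.1.** *Over any $K$, every arithmetical graph is the graph of a regular model with normal crossings in which the $q_e$ are arbitrarily prescribed powers of $p$ dividing the $w_e$. The genera of the components may also be prescribed, provided that they are large enough.*

We do not treat the realization of types with components of small genus, which is recorded as open in [Mar], nor analogues of $\Theta^{[3]}_{K,\ell}$ for $\ell=p$.

Section 2 is linear algebra, and section 3 is local. Sections 4 and 5 compute the subgroups. Section 6 deals with arbitrary pairs and Conjecture 7.2, and section 7 proves the existence theorem.

# 2 Potentials

**2.1** We identify rational vectors indexed by $G$ with vertical $\mathbb Q$-divisors $S=\sum s_CC$, so that $R=\mathcal X_k$. The matrix $M$ is symmetric with kernel $\mathbb QR$. Hence each $\tau\in\Phi_K$ is the class of an integral vector $MS$, where $S$ is unique up to integral divisors and rational multiples of $\mathcal X_k$. We call $S$ a *potential* of $\tau$, and put $f(C):=s_C/r_C$.

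If $T'$ represents $\tau'$, then $\langle\tau,\tau'\rangle:={}^tS\,T' \bmod\mathbb Z$. This definition and the relation $MR=0$ give
$$\langle\tau,E(C,C')\rangle=\frac{r's_C-rs_{C'}}{\gcd(r,r')}=\mathrm{lcm}(r,r')\,\bigl(f(C)-f(C')\bigr)\pmod{\mathbb Z},\tag{1}$$
$$(S\cdot C)=\sum_{C'\ne C}(C\cdot C')\,r_{C'}\bigl(f(C')-f(C)\bigr).\tag{2}$$

**Lemma 2.2** *Let $I$ be a set of vertices. Then $\langle\tau,E(C,C')\rangle=0$ for all $C\neq C'$ in $I$ if and only if, for some $c\in\mathbb Q$, the divisor $S-c\mathcal X_k$ has integral coefficients on $I$.*

*Proof:* By (1), the first condition says that the cosets $f(C)+r_C^{-1}\mathbb Z$, $C\in I$, meet pairwise. The second says that they have a common point. These are equivalent by the Chinese remainder theorem. ∎

Parts (a) and (c) of the next statement go back to [Lor2, 3.2 and 5.4].

**Proposition 2.3** *Let $(C,C')$ be weakly connected, with notation as in 1.2. Put $\rho:=\mathrm{lcm}(r_0,r_\nu)$ and $f_i:=\rho\sum_{j=1}^i 1/(r_{j-1}r_j)$.*

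*(a) The function equal to $f_i$ on $\mathcal G_i$ defines a potential of $E(C,C')$.*

*(b) The order of $E(C,C')$ is the least common denominator of the numbers $\mathrm{lcm}(m_i,m_j)(f_j-f_i)$.*

*(c) If $\ell\nmid\rho$ and the pair is $\ell$-breakable, the $\ell$-part of this order is $\lambda:=\lambda(C,C')$.*

*Proof:* By (2), $(S\cdot D)$ equals $\rho/r_0$ for $D=C$, equals $-\rho/r_\nu$ for $D=C'$, and vanishes otherwise. This proves (a). An integer $N$ kills $E(C,C')$ exactly when the cosets $Nf_i+m_i^{-1}\mathbb Z$ have a common point, which gives (b).

For (c), work over $\mathbb Z_{(\ell)}$. If $\ell\mid r_i$, then $r_{i-1}$ and $r_{i+1}$ are units, and $m_i\mid r_{i-1}+r_{i+1}$ because $MR=0$. So $m_i(f_i-f_{i-1})$ has denominator $r_i/m_i$, and $\lambda(f_{i+1}-f_{i-1})$ is integral. The first fact shows that $\lambda$ divides the order. The second shows by induction that $\lambda f_i$ is integral whenever $\ell\nmid r_i$. Hence $\lambda m_if_i$ is integral for all $i$, and $\lambda$ kills the $\ell$-part. ∎

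# 3 The splitting degree of a crossing

**3.1** Let $e$ be a crossing of $(C,r)$ and $(C',r')$, with local equations $\xi$ and $\eta$. Put $w:=w_e$ and $z:=\xi^{r/w}\eta^{r'/w}$. Then $t=uz^w$ for a unit $u$.

For each irrational $\alpha\in(0,1)$, there is a unique real valuation $v_\alpha$ of $K(X)$ centered at $e$ with
$$v_\alpha(\xi)=\alpha/r,\qquad v_\alpha(\eta)=(1-\alpha)/r',$$
namely the monomial one. It has $v_\alpha(t)=1$, residue field $k$, and value group $\Gamma_\alpha=\mathbb Zv_\alpha(\xi)\oplus\mathbb Zv_\alpha(\eta)$. Let $H_\alpha$ be the completion, and let $K_\alpha$ be the separable closure of $K$ in $H_\alpha$. Define
$$n_e:=\mathrm{lcm}_\alpha\,[K_\alpha:K].$$
This depends only on the $\mathcal O_K$-algebra $\widehat{\mathcal O}_{\mathcal X,e}$.

**Lemma 3.2** *Each $[K_\alpha:K]$ divides $w$ and is divisible by the prime-to-$p$ part $w'$ of $w$.*

*Proof:* Finite extensions of $K$ are totally ramified, and $\Gamma_\alpha\cap\mathbb Q=\mathbb Zv_\alpha(z)=w^{-1}\mathbb Z$. This gives the first claim. By Hensel's lemma, $u$ is a $w'$-th power in $H_\alpha$. Hence so is $t$. ∎

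For the rest of this section, assume $p>0$. The next two statements are needed only in section 7. We write $v=v_\alpha$.

**Lemma 3.3** *Let $K\subseteq K'\subseteq K_\alpha$. Suppose that $K'$ has a uniformizer $t'=z^j(1+\beta)$ with $0<v(\beta)<v(z)$. Then $v(\beta)\in q\Gamma_\alpha$, where $q$ is the $p$-part of $m:=[K_\alpha:K']$.*

*Proof:* A uniformizer of $K_\alpha$ has the form $\varpi=z^i\theta$, with $im=j$ and $v(\theta)=0$. The unit $t'/\varpi^m$ of $K_\alpha$ is congruent modulo $\varpi$ to $c^q$, for some $c\in\mathcal O_K^*$. Thus $1+\beta\equiv(c\theta^{m/q})^q$ modulo $z$. Since $z$ divides $p$, we get $\beta\equiv(c\theta^{m/q}-1)^q$ modulo $z$. As $v(\beta)<v(z)$, both sides have the same valuation. ∎

**Proposition 3.4** *Let $n$ be a power of $p$ dividing $w$, and let $B\geq n(r+r')+2$. Put*
$$\sigma:=z^{w/n}(1+\xi+\eta),\qquad u_0:=(1+\xi+\eta)^n(1+\sigma).$$
*If $u\equiv u_0$ modulo $(\xi,\eta)^B$, then the $p$-part of $n_e$ is $n$.*

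*Proof:* Put $\mu:=v(\xi+\eta)=\min(v(\xi),v(\eta))$. It belongs to a basis of $\Gamma_\alpha$, and $\mu<1/(r+r')<v(z)$.

Suppose first that $n(r+r')\mu<1$. Then $n\mu<v(z)$ and $u_0\equiv1+(\xi+\eta)^n$ modulo $z$, so $v(u-1)=n\mu$. By Lemma 3.3 with $K'=K$, the $p$-part of $[K_\alpha:K]$ divides $n$.

Suppose next that $n(r+r')\mu\ge1$. This never happens if $n=1$, and it happens for $\alpha$ close to $r/(r+r')$ if $n>1$. Let $\Pi(T):=T^n(1+T)-t$. Then $\Pi(\sigma)=z^w(u_0-u)$ has valuation at least $1+B\mu\ge2+2\mu$. On the other hand, $\Pi'(\sigma)=\sigma^{n-1}(n+(n+1)\sigma)$ has valuation $1$.

Hensel's lemma gives a simple root $t'\in H_\alpha$ of $\Pi$ with $v(t'-\sigma)\ge1+2\mu$. By the Newton polygon of $\Pi$, the field $K':=K(t')$ has degree $n$ over $K$, and $t'$ is a uniformizer. Moreover $t'=z^{w/n}(1+\beta)$ with $v(\beta)=\mu$. By Lemma 3.3, $[K_\alpha:K']$ is prime to $p$. So in this case the $p$-part of $[K_\alpha:K]$ equals $n$. ∎

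# 4 The subgroup $\Psi_{K,L}$

**4.1** After a finite separable extension, any model of a curve is dominated by a semistable model, and this persists under further extension [Liu, Theorem 2.3]. Enlarging the field and desingularizing, we obtain a Galois extension $F/K$ containing $L$, a regular semistable model $\mathcal Z/\mathcal O_F$ of $X_F$ with smooth components, and a morphism $h:\mathcal Z\to\mathcal X$. We may take $F$ to contain any given finite separable extension. Put $d:=[F:K]$, so that $h^*\mathcal X_k=d\,\mathcal Z_k$.

Let $y$ be a crossing of $\mathcal Z$ above a crossing $e$ of $\mathcal X$. Let $a,b$ be local equations of the two components through $y$. Up to units, $\xi=a^{i_1}b^{i_2}$ and $\eta=a^{j_1}b^{j_2}$, with $ri_1+r'j_1=d=ri_2+r'j_2$. Hence there is an integer $\kappa_y$ with
$$(i_2-i_1,\ j_2-j_1)=\kappa_y\,(r'/w,\ -r/w).$$

**Lemma 4.2** *The gcd of the integers $\kappa_y$, for $y$ above $e$, is $q_e$.*

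*Proof:* Suppose $\kappa_y\ne0$. Let $v'$ be a real valuation of $F(X)$ centered at $y$, with $v'(t)=1$ and with $v'(a),v'(b)$ rationally independent. Let $H'$ be the completion. Since $|i_1j_2-i_2j_1|=d|\kappa_y|/w\neq0$, the valuation $v'$ restricts to some $v_\alpha$, with ramification index $d|\kappa_y|/w$. Both residue fields are $k$.

We use the stability theorem [Kuh, Theorem 1.1]: a valued function field over a defectless field is defectless if its transcendence degree is the sum of the relative rational rank and the residual transcendence degree. It applies to $(K(X),v_\alpha)$, and gives $[H':H_\alpha]=d|\kappa_y|/w$.

By Lemma 3.2 applied at $y$, the field $F$ is separably closed in $H'=FH_\alpha$. So $F\cap H_\alpha=K_\alpha$, and $[H':H_\alpha]=d/[K_\alpha:K]$ because $F/K$ is Galois. Therefore
$$|\kappa_y|=w/[K_\alpha:K].$$

It remains to see that every $\alpha$ arises in this way. Extend $v_\alpha$ to $F(X)$. Its center $y$ on $\mathcal Z$ lies above $e$. As $v_\alpha(\xi)$ is irrational, $y$ must be a crossing with $\kappa_y\ne0$, and the values of $a$ and $b$ must be rationally independent. ∎

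**Theorem 4.3** *Let $\mathcal X$ be a regular model, and let $\tau\in\Phi_K$ have potential $S$. Assume that, at each point of $\mathcal X_k$ other than a crossing, $f$ takes a single value on the components through that point. (This is automatic if $\mathcal X$ has normal crossings.) Then the order of $\tau$ in $\Phi_K/\Psi_{K,L}$ is the lcm, over all crossings $e$, of the orders of $q_e\langle\tau,\epsilon_e\rangle$.*

*Proof:* Choose a line bundle $\mathcal L$ on $\mathcal X$ with $\deg\mathcal L|_C=(S\cdot C)$ for all $C$. By the projection formula, $\deg h^*\mathcal L|_Z=(h^*S\cdot Z)$ for every component $Z$ of $\mathcal Z_k$. Thus $h^*S$ is a potential of the image of $\tau$ in $\Phi_F$.

For a crossing $y$ of $\mathcal Z$, let $\delta_y$ be the difference of the coefficients of $h^*S$ on the two components through $y$. Since $\mathcal Z_k$ is reduced and connected, the order of the image of $\tau$ is the least common denominator of the $\delta_y$.

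If $h(y)$ is not a crossing, then $S$ is a rational multiple of $\mathcal X_k$ near $h(y)$, so $\delta_y=0$. If $h(y)$ is a crossing $e$, then
$$\pm\delta_y=s_C(i_2-i_1)+s_{C'}(j_2-j_1)=\kappa_y\,\frac{r's_C-rs_{C'}}{w}.$$
By (1), this is $\kappa_y\langle\tau,\epsilon_e\rangle$ modulo $\mathbb Z$. Now apply Lemma 4.2. ∎

The form of the next theorem stated in section 1 is the case $r=r'=1$.

**Theorem 4.4** *Let $\mathcal X$ be any regular model, and let $(C,r),(C',r')$ be weakly connected. Put $\rho:=\mathrm{lcm}(r,r')$ and $n:=\mathrm{lcm}(n_e:e\text{ on }\mathcal P)$. Then $E(C,C')$ has order $n/\gcd(n,\rho)$ in $\Phi_K/\Psi_{K,L}$. Moreover, let $\ell\nmid rr'$ be prime.*

*(a) If the pair is $\ell$-breakable, the $\ell$-part of $E(C,C')$ lies in $\Psi_{K,L}$ and has order $\lambda(C,C')$.*

*(b) If $\ell\ne p$, the order of this $\ell$-part modulo $\Psi_{K,L}$ is the $\ell$-part of $\mathrm{lcm}(w_e:e\text{ on }\mathcal P)$.*

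*Proof:* The potential of 2.3(a) satisfies the hypothesis of Theorem 4.3, because $f$ jumps only across the edges of $\mathcal P$. By (1), $q_e\langle E(C,C'),\epsilon_e\rangle$ equals $\pm\rho/n_e$ on these edges and vanishes at all other crossings. This gives the order. Then (a) and (b) follow from 3.2 and 2.3(c). ∎

Part (a) is Theorem 6.5 of [Lor2] without the hypothesis $\ell\ne p$. Part (b) proves Conjecture 7.1 of [Lor2].

# 5 The subgroups $\Theta^{[3]}_{K,\ell}$ and $\Theta_{K,\ell}$

In this section $\mathcal X$ has normal crossings, $\ell\ne p$, and $N$ denotes a power of $\ell$.

**5.1** A saturated submodule $W$ of the Tate module $T_\ell A$ determines a subgroup of $\Phi_{K,\ell}$: the image under $\pi$ of the $K$-rational points of $W\otimes\mathbb Q_\ell/\mathbb Z_\ell$. Let $W_K$ and $W_L$ be the Tate modules of the maximal tori in the special fibers of the Néron models over $K$ and $L$. The group $\Theta^{[3]}_{K,\ell}$ is attached to $W_L$ [Lor2, 6.6]. We write $\Theta_{K,\ell}$ for the group attached to the orthogonal $W_K^\perp$ under the Weil pairing.

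By [BLR, 9.2 and 9.5], an $N$-torsion point reduces into the maximal torus exactly when it extends to a line bundle on the model that is trivial on each component. This applies to $\mathcal X$ over $K$, and to $\mathcal Z$ over $F$, where the torus has Tate module $W_L$.

We shall also use that an $N$-th root, on $Y:=(\mathcal X_k)_{\rm red}$, of a line bundle defined on $\mathcal X$ lifts to an $N$-th root on $\mathcal X$. Indeed, since $N$ is invertible, it lifts uniquely to each infinitesimal neighborhood, and Grothendieck's existence theorem applies.

**Theorem 5.2** *Let $\tau\in\Phi_{K,\ell}$.*

*(a) $\tau\in\Theta^{[3]}_{K,\ell}$ if and only if $\langle\tau,E(C,C')\rangle=0$ for all $C\ne C'$ at distance at most two.*

*(b) $\tau\in\Theta_{K,\ell}$ if and only if $w_e\langle\tau,\epsilon_e\rangle=0$ for all edges $e$.*

*Proof:* For $N$ large, $\tau$ lifts to $A(K)[N]$. Let $x$ be any such lift. Represent $x$ by a divisor $D$ whose closure $\mathcal D$ avoids the crossings, and choose $g\in K(X)^*$ with divisor $ND$. On $\mathcal X$ we have $\mathrm{div}(g)=N\mathcal D-NS$, where $S$ is a potential of $\tau$.

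By Lemma 2.2, the condition in (a) is equivalent to:

$(*)$ for each $C$ there is $c_C\in\mathbb Q$ such that $S_C:=S-c_C\mathcal X_k$ is integral on $C$ and its neighbors.

*Necessity in (a).* Suppose that $x$ extends to a divisor $\mathcal E$ on $\mathcal Z$, with generic fiber $D_F$, whose line bundle is trivial on each component. Then $N\mathcal E-\mathrm{div}(g)$ is vertical and numerically trivial, hence a multiple of $\mathcal Z_k$. So $\mathrm{div}(bg)=N\mathcal E$ for some $b\in F^*$. Since $\mathcal O(\mathcal E)$ is trivial on each component, Hensel's lemma shows that $bg$ is an $N$-th power in the completion of $F(X)$ at each component.

Let $H_C$ be the completion of $K(X)$ at $C$. We have just seen that $g$ is an $N$-th power in $H_CK^{\rm sep}$. The Galois group of $K^{\rm sep}$ over $K(t^{1/\ell^\infty})$ has order prime to $\ell$. So $g$ is an $N$-th power in $H_C(t^{1/N'})$, for some power $N'\geq N$ of $\ell$. By Kummer theory, $t^jg^{N'/N}$ is an $N'$-th power in $H_C$ for some $j$.

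At a crossing of $C$ and $C'$, this function is a unit times $\xi^a\eta^{a'}$. Its order along $C$ shows that $N'\mid a$. Dividing by $\xi^a$ and restricting to $C$ shows that $N'\mid a'$. The divisor of the function is $N'(\mathcal D-S+(j/N')\mathcal X_k)$, so $(*)$ holds with $c_C=j/N'$.

*Sufficiency in (a).* Assume $(*)$. The coefficients of $S$ lie in $\mathbb Z[1/\ell]$. Write $c_C=c'+c''$ with $c'\in\mathbb Z[1/\ell]$ and $c''\in\mathbb Z_{(\ell)}$. Then $c''\mathcal X_k$ is integral on $C$ and its neighbors, so we may replace $c_C$ by $c'$. After enlarging $N$, all $Nc_C$ are integers.

Near $C$, the sheaf $\mathcal O(S_C)$ is a line bundle, and $t^{Nc_C}$ identifies its $N$-th power with $\mathcal O(NS)$. Glue the bundles $\mathcal O(S_C)|_C$ at the crossings, compatibly with these identifications; this is possible because $k$ is algebraically closed. We obtain an $N$-th root of $\mathcal O(NS)|_Y$. Lift it to an $N$-th root $\mathcal L$ of $\mathcal O(NS)$. Then $x':=\mathcal L|_X$ lies in $A(K)[N]$, and $\pi(x')=\tau$.

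Choose $F$ in 4.1 with $N\mid d$. Above a neighborhood of $C$, the divisor $h^*S=h^*S_C+c_Cd\,\mathcal Z_k$ is integral, and $h^*\mathcal L(-h^*S)\cong h^*(\mathcal L(-S_C))$. Since $\mathcal L(-S_C)|_C$ is trivial, $h^*\mathcal L(-h^*S)$ is trivial on every component of $\mathcal Z_k$. Hence $\tau\in\Theta^{[3]}_{K,\ell}$.

*Proof of (b).* Orient the edges. Given $(c_e)$ with $c_e\in\mu_N$, glue the trivial bundles on the components by the $c_e$, and lift the resulting $N$-th root of $\mathcal O_Y$ to $\mathcal X$. This gives a point $x'\in W_K/NW_K$, and all such points arise in this way.

Choose a rational section $\sigma$ of this bundle whose divisor $\mathcal D'$ is horizontal and avoids $\mathcal D$ and the crossings. Then $g':=\sigma^N$ is a function with divisor $N\mathcal D'$. The restrictions $\sigma_C$ are functions on the components, with $\sigma_C(e)/\sigma_{C'}(e)=c_e$. Up to inversion, the Weil pairing is $e_N(x,x')=g(D')/g'(D)$, where $D':=\mathcal D'|_X$. We compute it modulo $t$.

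Let $P$ be a closed point of $X$ whose closure meets $(C,r)$ at a point $P_0$, not a crossing, with intersection number $b$. Then $[K(P):K]=br$. Let $\phi$ be a function whose divisor near $P_0$ is $aC$, and put $\phi_C:=(\phi^r/t^a)|_C$. The norm of $\phi(P)$ is $t^{ab}$ times a unit with residue $\bigl((-1)^{(r-1)a}\phi_C(P_0)\bigr)^b$. This follows from the fact that a uniformizer $\varpi$ of a totally ramified extension of degree $m$ has norm $(-1)^{m-1}\varpi^m$ up to a principal unit.

Since $\mathcal D'|_C=\mathrm{div}(\sigma_C)$ has degree zero, the signs and powers of $t$ cancel, and
$$g(D')\equiv\prod_Cg_C(\mathrm{div}\,\sigma_C),\qquad g'(D)\equiv\prod_C\sigma_C(Nr_C\,\mathcal D|_C).$$
The divisor of $g_C$ is $Nr_C\mathcal D|_C+\sum_{e\in C}N(r's_C-rs_{C'})[e]$. Weil reciprocity on each component therefore yields
$$e_N(x,x')=\prod_e c_e^{\,N(r's_C-rs_{C'})}.$$
This equals $1$ for all $(c_e)$ if and only if every $r's_C-rs_{C'}$ is an integer. By (1), that is the condition in (b). ∎

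**Corollary 5.3** *Let $(C,C')$ be weakly connected, with $\ell\nmid r_0r_\nu$. The $\ell$-part of $E(C,C')$ lies in $\Theta^{[3]}_{K,\ell}$ if and only if the pair is $\ell$-breakable and $\mathrm{ord}_\ell(r_D)\ge\mathrm{ord}_\ell(r_i)$ for every vertex $D$ off $\mathcal P$ adjacent to a vertex $C_i$ of $\mathcal P$.*

*Proof:* Use (1) and 2.3(a). Only three kinds of pairs at distance at most two have different values of $f$. The pairs $(C_{i-1},C_i)$ impose $\ell$-breakability. Granting this, the pairs $(C_{i\pm1},D)$ impose the stated inequalities. The pairs $(C_{i-1},C_{i+1})$ impose $\mathrm{ord}_\ell(r_{i-1}+r_{i+1})\ge\mathrm{ord}_\ell(r_i)$, which follows from those inequalities and $MR=0$. ∎

Inequalities of the same kind appear as a hypothesis in the sufficient criterion [Lor2, 6.10].

# 6 Arbitrary pairs of points

Let $\mathcal X$ have normal crossings, and let $C_P\ne C_Q$. Choose $S$ with $MS$ equal to the vector defining $E(C_P,C_Q)$, and with $f(C_P)=0$. For an edge $e$ oriented from $(C,r)$ to $(C',r')$, put $I_e:=rr'(f(C')-f(C))$. By (2), $(I_e)$ is the unit electrical current from $C_P$ to $C_Q$ when each edge has conductance $rr'$.

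**Theorem 6.1** *The order of $\pi(P-Q)$ in $\Phi_K$ is the least common denominator of the $r_Cf(C)$. Its order in $\Phi_K/\Psi_{K,L}$ is the least common denominator of the $I_e/n_e$. In particular:*

*(a) For $\ell\neq p$, its $\ell$-part lies in $\Psi_{K,L}$ if and only if $\mathrm{ord}_\ell(I_e)\ge\mathrm{ord}_\ell(w_e)$ for all $e$.*

*(b) It lies in $\Psi_{K,L}$ if and only if $(C_P,C_Q)$ is weakly connected and $n_e=1$ along $\mathcal P$.*

*Proof:* The first claim follows from 2.1, since $C_P$ has multiplicity one and $f(C_P)=0$. The second claim and (a) follow from 4.3, (1) and 3.2.

For (b), by Theorem 4.4 it suffices to show that the pair is weakly connected if all $I_e$ are integers. Let $I_e\neq0$, and choose $c$, not a value of $f$, between the values at the ends of $e$. Every edge leaving the set $\{f<c\}$ carries a positive integral current, and the total is at most $1$. So $e$ is the only such edge, and it disconnects $G$. Following positive currents from $C_P$ leads to $C_Q$ along edges of this kind. ∎

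The necessity of weak connectedness in (b) is [Lor2, 7.4]. It requires a hypothesis such as normal crossings: in Kodaira type III the two components are joined by a double edge, yet $\Psi_{K,L}=\Phi_K$.

**Example 6.2** Conjecture 7.2 of [Lor2] predicts that, for $\ell\ne p$ and a pair of multiplicity one that is not weakly connected, the $\ell$-part of $E(C,C')$ lies in $\Psi_{K,L}$ only if it is trivial.

Let $a\ge3$ and $b\ge2$. Take vertices $C_1,\dots,C_a$ of multiplicity $1$ and $D_1,\dots,D_b$ of multiplicity $a$, and join each $C_i$ to each $D_j$ by one edge. This is an arithmetical graph, with $C_i^2=-ab$ and $D_j^2=-1$. No edge disconnects it, and all $w_e$ equal $1$. It occurs over every $K$ by Theorem 7.1.

For the pair $(C_1,C_2)$ we have $f(C_1)=0$, $f(C_2)=2/(ab)$, and $f=1/(ab)$ elsewhere. The nonzero currents are $\pm1/b$. So $E(C_1,C_2)$ has order $ab$ in $\Phi_K$ and order $b$ modulo $\Psi_{K,L}$. If $\ell\mid a$ and $\ell\nmid b$, its $\ell$-part is a nontrivial element of $\Psi_{K,L}$. The conjecture thus fails for every $\ell$.

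# 7 An existence theorem

**Theorem 7.1** *Fix $K$ and an arithmetical graph $(G,M,R)$. For each edge $e$, choose a power $q'_e$ of $p$ dividing $w_e$ (take $q_e'=1$ if $p=0$). For each vertex $v$, choose a sufficiently large integer $\gamma_v$. Then there is a curve $X/K$ having a regular model with normal crossings whose graph is $(G,M,R)$, whose components have genera $\gamma_v$, and for which $q_e=q'_e$ for all $e$.*

*Proof:* We may assume that $G$ has an edge. Let $n(e)$ be the $p$-part of $w_e/q'_e$, equal to $1$ if $p=0$. Fix $B$ as in 3.4 for all edges at once.

*Step 1: the components.* For each vertex $v$ we construct a smooth connected projective curve $C_v/k$ of genus $\gamma_v$, a separable function $g_v$ on it, and distinct points $P_{v,e}$, one for each edge $e$ from $v$ to a vertex $v'$. We require that

- $g_v/x^{r_{v'}}\equiv(1+x)^{n(e)}$ modulo $x^B$, for some local parameter $x$ at $P_{v,e}$;
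- the order of $g_v$ at every other point is divisible by $r_v$.

Put $d_v:=r_v+\sum_er_{v'}$. It is at least $2$ and divisible by $r_v$. We prescribe étale algebras of degree $d_v$ at some places of $k(g)$.

At $g=0$, take the product of a separable field extension of degree $r_v$ and of the fields $k((x))$, one for each $e$, defined by
$$g=x^{r_{v'}}\bigl((1+x)^{n(e)}+x^{B'}\bigr).$$
Here $B'\ge B$ is chosen with $p\nmid r_{v'}+B'$, so that the extension is separable. At $g=\infty$, take a separable field extension of degree $d_v$. Present both algebras by monic polynomials with integral coefficients. At $j$ further places $g=c$, where $0\le j\le d_v-2$, take the polynomial $T(T-g+c)\prod_{i=1}^{d_v-2}(T-a_i)$, with distinct $a_i\in k^*$.

By Krasner's lemma, there is an $i_0$ such that perturbing these polynomials in order $\ge i_0$ changes neither the algebras nor the valuations of the discriminants. Trivialize $\mathcal O(m)$ near the chosen places. Consider the forms of bidegree $(m,d_v)$ on $\mathbb P^1\times\mathbb P^1$ that agree, modulo order $i_0$ along the chosen fibers, with a common scalar multiple of our polynomials. For large $m$, the scalar can be nonzero, and this linear system defines an immersion away from these fibers. By Bertini's theorem, a general member is smooth away from them.

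Such a member is integral, because its algebra at $\infty$ is a field and a vertical component would create a further singular point. Its normalization has genus
$$(m-1)(d_v-1)-\delta-j,$$
where the contribution $\delta$ of the fibers at $0$ and $\infty$ is independent of $m$ and $j$. Every large integer is of this form. The normalization and the function $g$ then have the required properties.

Identify $P_{v,e}$ with $P_{v',e}$ for every edge, to obtain a nodal curve $Y$ with dual graph $G$.

*Step 2: general charts.* Let $C_v^\circ\subset C_v$ be the open set on which $g_v$ is an étale map to $\mathbb G_m$. Let $\mathfrak T_v$ be the $t$-adic completion of
$$\mathrm{Spec}\ \mathcal O_K[y,g^{\pm1}]/(t-gy^{r_v}).$$
Its reduced special fiber is $\mathbb G_m$. So $g_v$ lifts, uniquely up to unique isomorphism, to an étale morphism $\mathfrak U_v\to\mathfrak T_v$, where $\mathfrak U_v$ has underlying space $C_v^\circ$.

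*Step 3: the remaining charts.* The complement $\Sigma$ of $\bigcup C_v^\circ$ in $Y$ is finite. Let $x\in\Sigma\cap C_v$, and put $r:=r_v$. Let $V$ be a small affine neighborhood of $x$ with $V\cap\Sigma=\{x\}$.

Suppose that $x$ is the node $e$ joining $C_v$ to $C_{v'}$, and put $r':=r_{v'}$. The parameters of Step 1 make $V$ étale over $k[\xi,\eta]/(\xi\eta)$, with $\xi=0$ on $C_v$. There is a unit $\bar u$ on $V$ with $g_v=\bar u\eta^{r'}$ on $C_v$ and $g_{v'}=\bar u\xi^r$ on $C_{v'}$. By Step 1, $\bar u\equiv u_0$ modulo $(\xi,\eta)^B$, with $u_0$ as in 3.4 for $n=n(e)$. In this case put $a:=1$.

If $x$ is not a node, put $r':=0$. A local parameter $\eta$ makes $V$ étale over $k[\xi,\eta]/(\xi)$. We can write $g_v=\bar ua^r$, with $\bar u$ a unit on $V$ and $a$ a unit on $V\setminus\{x\}$.

In both cases, lift $\mathcal O(V)$ to an étale $\mathcal O_K[\xi,\eta]$-algebra $\mathcal B$ [Stacks, Tag 04D1]. Lift $\bar u$ to $u\in\mathcal B$, with $u\equiv u_0$ modulo $(\xi,\eta)^B$ in the nodal case, and invert $u$. Let $\mathfrak V_x$ be the $t$-adic completion of
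$$\mathrm{Spec}\ \mathcal B/(t-u\xi^r\eta^{r'}).$$
It is regular and flat over $\mathcal O_K$, with reduced special fiber $V$.

Over $V\cap C_v^\circ$, choose a lift $\tilde a$ of $a$, and set $y:=\xi/\tilde a$ and $g:=u\eta^{r'}\tilde a^{\,r}$. This defines a morphism to $\mathfrak T_v$ lifting $g_v$. At each closed point, $y$ and $g-c$, for a suitable $c\in\mathcal O_K$, form a regular system of parameters on both sides. So the morphism is étale, and it identifies this part of $\mathfrak V_x$ with the corresponding part of $\mathfrak U_v$. At a node, do the same on the other branch.

*Step 4: gluing.* Distinct charts $\mathfrak V_x$ overlap only above $\bigcup C_v^\circ$, where we identify them through the $\mathfrak U_v$. They therefore glue to a proper flat formal scheme over $\mathcal O_K$ with reduced special fiber $Y$. An ample line bundle on $Y$ lifts, as $Y$ has dimension one. By [EGA III, 5.4.5], the formal scheme is the completion of a projective $\mathcal O_K$-scheme $\mathcal X$.

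This scheme is regular, and $\mathcal X_k=\sum r_vC_v$ has normal crossings. By 3.2 and 3.4, $q_e=q'_e$. The generic fiber $X$ is connected and regular. The degree of $H^0(X,\mathcal O_X)$ over $K$ divides every $r_v$, so it equals $1$.

*Step 5: smoothness of $X$.* This needs an argument only if $K=k((t))$ with $p>0$. It is clear at points specializing to $C_v^\circ$. In Step 3 we may take $\mathcal B$ and $u$ to be defined over $k$. The completed local ring at $x$ is then $k[[\xi,\eta]]$, with $t=\phi:=u\xi^r\eta^{r'}$. We need every common prime factor of $\partial_\xi\phi$ and $\partial_\eta\phi$ to divide $\phi$.

If $p\nmid r$, then $\partial_\xi\phi$ is a unit times $\xi^{r-1}\eta^{r'}$, and we are done. If $p\mid r$, then $\partial_\eta\phi\ne0$ because $dg_v\ne0$. Before gluing, replace $u$ by
$$u+c\,\xi(\xi^r\eta^{r'})^{pB-1},\qquad c\in k.$$
This preserves the requirements of Step 3. It leaves $\partial_\eta\phi$ unchanged and adds $c(\xi^r\eta^{r'})^{pB}$ to $\partial_\xi\phi$. Each of the finitely many prime factors of $\partial_\eta\phi$ not dividing $\phi$ therefore divides the new $\partial_\xi\phi$ for at most one $c$. A general $c$ works. ∎

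Combining Theorems 4.3, 4.4 and 7.1 with Lemma 3.2, we obtain the following.

**Corollary 7.2** *Let $p>0$, and fix $K$ and an arithmetical graph. As $X$ ranges over the curves having a regular model with normal crossings with this graph, $\Psi_{K,L}$ ranges exactly over the orthogonals of the subgroups generated by families*
$$(p^{a_e}\epsilon_e)_e,\qquad 0\le a_e\le\mathrm{ord}_p(w_e).$$
*Let $(C,C')$ be a weakly connected pair of multiplicity one, and put $w:=\mathrm{lcm}(w_e:e\text{ on }\mathcal P)$. The order of $E(C,C')$ modulo $\Psi_{K,L}$ takes exactly the values $w/p^a$, for $0\le a\le\mathrm{ord}_p(w)$. In particular, its $p$-part lies in $\Psi_{K,L}$ for all these curves if and only if the pair is $p$-breakable.*
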